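\documentclass{amsart}
\usepackage{amssymb}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\cP{{\mathcal P}}
\def\cL{{\mathcal L}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}

\title[Failure of the Oka--Weil theorem for CR functions]
{Failure of the Oka--Weil theorem\\ for CR functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth CR function need not be a uniform limit of polynomials
on a polynomially convex compact subset of a CR submanifold. We construct such
a subset $K$ of a real-analytic Levi-flat hypersurface $M\subset\C^2$ with the
property that the only $C^1$ CR functions on $M$ that can be approximated on
$K$ are the real-analytic ones. Consequently the Oka--Weil theorem holds on all
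generic submanifolds of a given CR dimension and codimension only in the
complex and the totally real cases.
\end{abstract}

\maketitle

\section{Introduction.}

Let $M$ be a $C^\infty$ generic submanifold of $\C^n$, of real codimension $d$
and CR dimension $k=n-d$. A function of class $C^1$ on an open subset of $M$ is
called CR if it is annihilated by all vectors of type $(0,1)$ tangent to $M$.

For a compact set $K\subset\C^n$ we write $\|g\|_K=\max_K|g|$ and denote by
$P(K)$ the closure of the holomorphic polynomials in this norm. The polynomial
hull of $K$ is
$$\widehat K=\{q\in\C^n:\ |g(q)|\le\|g\|_K\ \text{for all polynomials } g\},$$
and $K$ is polynomially convex if $\widehat K=K$.

We say that $M$ has the {\it Oka--Weil property} if, whenever $K\subset M$ is
compact and polynomially convex, every $C^\infty$ CR function on a neighborhood
of $K$ in $M$ belongs to $P(K)$. Complex manifolds $(d=0)$ and totally real
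manifolds $(k=0)$ have this property, and it holds on every $M$ for
sufficiently small $K$. This paper is concerned with the global approximation
problem for the intermediate types, that is, with the question whether every
$M$ has the Oka--Weil property. We show that the answer is negative, already for
real-analytic hypersurfaces in $\C^2$.

On the set $G=\{(z_1,z_2)\in\C^2: z_1\ne0\}$ we use the coordinates
$$z=z_1,\qquad w=z_1z_2-1,$$
which identify $G$ with $\C^*\times\C$. We put $t=\log|z|$ and
$\varrho=\im(we^{-it})$, and consider the real-analytic Levi-flat hypersurfaces
\begin{equation}\label{M}
\Sigma=\{(z,w)\in G:\ \varrho=0\},\qquad
M_T=\{(z,w)\in\Sigma:\ |t|<T,\ |w|<1\}.
\end{equation}
Our results are the following two theorems.

\begin{theorem}\label{Main}
{\rm (i)} If $T>\pi/2$, then there is a polynomially convex compact set
$K\subset M_T$ such that a CR function $f\in C^1(M_T)$ belongs to $P(K)$ if and
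only if $f$ is real-analytic on $M_T$. There are $C^\infty$ CR functions on
$M_T$ that are not real-analytic, so $M_T$ does not have the Oka--Weil property.

{\rm (ii)} If $T\le\pi/2$, then $M_T$ has the Oka--Weil property.
\end{theorem}

\begin{theorem}\label{Types}
All $C^\infty$ generic submanifolds of CR dimension $k$ and codimension $d$
have the Oka--Weil property if and only if $k=0$ or $d=0$. For $k,d\ge1$ there
is a real-analytic counterexample. The property also fails for the boundary of a
smooth bounded pseudoconvex domain in $\C^2$, and for a real-analytic
pseudoconvex hypersurface in $\C^3$ whose Levi form is nowhere zero.
\end{theorem}

The Oka--Weil theorem states that a function holomorphic near a polynomially
convex compact set $K$ belongs to $P(K)$; see \cite{St}. L.~H\"ormander and
J.~Wermer \cite{HW} and R.~Nirenberg and R.~O.~Wells \cite{NW} proved that on a
compact subset of a smooth totally real submanifold every continuous function
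is a uniform limit of functions holomorphic near that subset. These results
settle the cases $d=0$ and $k=0$. The local approximation theorem for arbitrary
$k$ and $d$ is due to M.~S.~Baouendi and F.~Treves \cite{BT}.

Work on the global problem for intermediate types goes back to \cite{NW} and to
the papers of E.~M.~Chirka \cite{Ch} and M.~Freeman \cite{Fr}. The usual method
is to solve a $\bar\partial$ equation in shrinking pseudoconvex neighborhoods of
$K$. It succeeds when the inner and outer widths of these neighborhoods are
comparable, a condition known as uniform $H$-convexity. The abstract of
\cite{Fr} states the conclusion for holomorphically convex compact sets. By
Theorem~\ref{Main} that statement is false if holomorphic convexity has its
usual qualitative meaning, because a polynomially convex set has a basis of
Stein neighborhoods.

Further positive results under additional hypotheses were obtained by
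J.~Nunemacher \cite{Nu} and by R.~Dwilewicz and P.~M.~Gauthier \cite{DG}.
A.~Boggess and R.~Dwilewicz \cite{BD} treated hypersurfaces that are graphs over
a real hyperplane. The closest result to ours is due to F.~Forstneri\v c and
C.~Laurent-Thi\'ebaut \cite[Theorem 1.8]{FL}. It implies that a smooth Levi-flat
hypersurface has the Oka--Weil property if its Levi foliation is defined by a
smooth closed one-form. Theorem~\ref{Main} shows that the assumption on the
foliation cannot be omitted.

The counterexamples to global CR approximation known to us, such as the function
$1/z$ on the cylinder $\{|z|=1\}$, involve compact sets that are not polynomially
convex. E.~Kallin \cite{Ka} found a polynomially convex set in $\C^4$ and a
function that belongs to $P(K)$ locally but not globally. Her set, like ours, is
built around an annulus, but her example is not concerned with CR functions.

Hypersurfaces like $\Sigma$ come from the work of E.~Bedford and
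J.~E.~Forn\ae ss \cite{BF}; see \cite[\S8]{FL}. The two sides of $\Sigma$ are
worm domains in the sense of K.~Diederich and J.~E.~Forn\ae ss \cite{DF}. As in
those papers, we use the annuli $\{w=\mathrm{const}\}$ attached to $\Sigma$. They
give measures that annihilate polynomials, but they also destroy the polynomial
convexity of any set that carries these measures. The main point of our proof is
to move such a measure onto countably many leaves of $\Sigma$ without losing the
exact annihilation. For this we use a formula of Carleman's type \cite{Ai} along
the leaves. The resulting set $K$ has empty interior in $M_T$. We do not treat
the narrower problem in which $K$ is required to be a smoothly bounded domain in
$M$.

\section{Construction of $K$.}\label{Construction}

Let $\cP$ be the linear span of the monomials $z^aw^b$, where $a,b\in\Z$ and
$b\ge0$. Since $z_2=(1+w)/z$, it contains all polynomials in $z_1,z_2$. Measures
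are complex Borel measures, and $\|\mu\|$ is the total variation of $\mu$.

The holomorphic flow
$$\Phi_\eta(z,w)=(e^{\eta}z,\ e^{i\eta}w),\qquad \eta\in\C,$$
adds $\re\eta$ to $t$ and multiplies $we^{-it}$ by $e^{-\im\eta}$. Hence it
preserves $\Sigma$, and its orbits in $\Sigma$ are the leaves of the Levi
foliation. A point $(z,w)\in\Sigma$ is equal to $\Phi_\zeta(1,c)$, where $\zeta$
is any value of $\log z$ and $c=we^{-i\zeta}\in\R$. The hypersurface $\Sigma$ is
also invariant under rotations of $z$. For $S,r>0$ we put
$$X(S,r)=\{(z,w)\in\Sigma:\ |t|\le S,\ |w|\le r\}.$$

We call a compact set $E\subset\R$ {\it admissible} if $0\in E$ and all other
points of $E$ are isolated. For such a set we define
\begin{equation}\label{KSE}
K(S,E)=\{\Phi_\zeta(1,c):\ c\in E,\ |\re\zeta|\le S,\ \im\zeta\ge0\}.
\end{equation}
This set consists of the annulus $\{|t|\le S,\ w=0\}$, which corresponds to
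$c=0$, and of at most countably many half-strips spiralling to it. On the
half-strip corresponding to $c$ we have $|w|=|c|e^{-\im\zeta}$. Therefore
$K(S,E)$ is compact, and it lies in $X(S,r)$ if $E\subset[-r,r]$.

The set in Theorem~\ref{Main} will be of the form (\ref{KSE}), and we obtain it
from the following proposition. Here $\|f\|_{\rm Lip}$ denotes the sum of the
supremum of $|f|$ and the Lipschitz constant of $f$.

\begin{proposition}\label{Sweeping}
Let $\pi/2\le S_0<S$ and $r,\varepsilon>0$, and let $\mu$ be a measure on
$X(S_0,r)$ that annihilates $\cP$. Then there exist an admissible set
$E\subset[-e^8r,e^8r]$ and a measure $\sigma$ on $K(S,E)$ that annihilates $\cP$
and satisfies
$$\Big|\int f\,d\sigma-\int f\,d\mu\Big|\le\varepsilon\|f\|_{\rm Lip}$$
for every Lipschitz function $f$ on $X(S,e^8r)$.
\end{proposition}

The proof requires three lemmas. The first explains the role of the number
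$\pi/2$.

\begin{lemma}\label{Coefficients}
Let $S\ge\pi/2$, $0<S'<S$ and $r>0$. There is $\rho\in(0,r)$ with the following
property. If $a\in\Z$, if $h$ is holomorphic in the disc $\{|w|<r\}$, and if
$|z^ah(w)|\le1$ at all points of $X(S,r)$ with $|w|<r$, then
$$|h(w)|\le e^{-S'|a|}\qquad\text{for } |w|\le\rho .$$
\end{lemma}

\begin{proof}
For every $w$ there is $t\in[-\pi/2,\pi/2]$ such that $we^{-it}$ is real. Hence
$|h|\le e^{S|a|}$ in the whole disc. Suppose that $a\ge0$; the other case is
symmetric. Taking $t=S$, we find that $|h|\le e^{-S|a|}$ on the radius
$\{xe^{iS}:0\le x<r\}$. Let $\omega$ be the harmonic measure of the circle
$\{|w|=r\}$ in the disc slit along this radius, extended by zero to the slit. By
the two constants theorem
$$\log|h(w)|\le S|a|\,(2\omega(w)-1).$$
Since $\omega(w)\to0$ as $w\to0$, we can choose $\rho$ so that
$S(1-2\omega)\ge S'$ for $|w|\le\rho$.
\end{proof}

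For a linear functional $\lambda$ on $\cP$ we call the numbers
$\lambda_{ab}=\lambda(z^aw^b)$ its moments, and we put
$$\|\lambda\|_{S,r}=\sup\{|\lambda(g)|:\ g\in\cP,\ \|g\|_{X(S,r)}\le1\}.$$
A measure with compact support in $G$ will also be regarded as a functional on
$\cP$. For $\tau>0$ let $\cL_\tau$ be the space of functionals such that
\begin{equation}\label{Ltau}
\sup_{a,b}\ |\lambda_{ab}|\,e^{-\tau|a|}\rho^{-b}<\infty
\qquad\text{for every }\rho>0 .
\end{equation}
These spaces increase with $\tau$. A family of functionals is {\it bounded in}
$\cL_\tau$ if, for each $\rho$, the suprema (\ref{Ltau}) have a common bound.

\begin{lemma}\label{Convergence}
Let $S\ge\pi/2$, $0<\tau<S$ and $r>0$. Then $\|\lambda\|_{S,r}<\infty$ for all
$\lambda\in\cL_\tau$. If a sequence $\lambda^{(l)}$ is bounded in $\cL_\tau$ and
each of its moments tends to zero, then $\|\lambda^{(l)}\|_{S,r}\to0$.
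\end{lemma}

\begin{proof}
Let $g=\sum_a g_a(w)z^a=\sum_{a,b}g_{ab}z^aw^b\in\cP$ and
$\|g\|_{X(S,r)}\le1$. Integrating over the rotations of $z$ we get
$|z^ag_a(w)|\le1$ on $X(S,r)$. Fix $S'\in(\tau,S)$. Lemma~\ref{Coefficients} and
the Cauchy inequalities give $|g_{ab}|\le e^{-S'|a|}\rho^{-b}$, with $\rho$
independent of $g$. Thus
$$\|\lambda\|_{S,r}\le\sum_{a,b}|\lambda_{ab}|\,e^{-S'|a|}\rho^{-b}.$$
By (\ref{Ltau}), applied with $\rho/2$, the terms of this series are at most
$Ce^{-(S'-\tau)|a|}2^{-b}$, and $C$ is uniform on bounded families. Both
statements follow, the second by dominated convergence.
\end{proof}

Next we define an operator that changes a measure very little in total
variation, but turns it into an element of some $\cL_\tau$. For $0<\delta\le1$
and $s\ge1$ let
$$\Pi=\{\eta\in\C:\ |\re\eta|\le\delta,\ \im\eta\ge-\delta\},\qquad
k_s(\eta)=\frac{1}{2\pi i\eta}\exp\big(s(e^{-i\pi\eta/\delta}-1)\big),$$
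and give $b\Pi$ the positive orientation. To a measure $\nu$ on $X(S,r)$ we
assign the measure $R_{\delta,s}\nu$ on $X(S+\delta,e^\delta r)$ defined by
$$\int g\,d(R_{\delta,s}\nu)=
\int\Big(g(p)-\int_{b\Pi}g(\Phi_\eta p)\,k_s(\eta)\,d\eta\Big)\,d\nu(p).$$

\begin{lemma}\label{Carleman}
Fix $\delta\in(0,1]$.

{\rm (a)} $\|R_{\delta,s}\nu-\nu\|\le\kappa_s\|\nu\|$, where $\kappa_s<\infty$
does not depend on $\nu$ and $\kappa_s\to0$ as $s\to\infty$.

{\rm (b)} $(R_{\delta,s}\nu)_{ab}=m_s(a,b)\,\nu_{ab}$, where $m_s(a,b)$ does not
depend on $\nu$ and $m_s(a,b)\to1$ as $s\to\infty$.

{\rm (c)} For fixed $s$, a family of measures on $X(S,r)$ with bounded total
variation is mapped by $R_{\delta,s}$ to a bounded family in $\cL_{S+\delta}$.

{\rm (d)} If $\nu$ has finite support in $X(S,r)$, then $R_{\delta,s}\nu$ is a
measure on $K(S+\delta,E)$ for some finite admissible $E\subset[-e^8r,e^8r]$.
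\end{lemma}

\begin{proof}
On $b\Pi$ we have $|\eta|\ge\delta$. On the horizontal side
$|e^{-i\pi\eta/\delta}|=e^{-\pi}$, and on the vertical sides
$e^{-i\pi\eta/\delta}=-e^{\pi\im\eta/\delta}$. Therefore
$\kappa_s=\int_{b\Pi}|k_s|\,|d\eta|$ is finite and tends to zero. This
proves~(a).

Composition with $\Phi_\eta$ multiplies $z^aw^b$ by $e^{(a+ib)\eta}$, and this
function is bounded on $\Pi$. Hence (b) holds with
$$m_s(a,b)=1-\int_{b\Pi}e^{(a+ib)\eta}k_s(\eta)\,d\eta .$$

For $Y>0$ put $\Pi_Y=\Pi\cap\{\im\eta\ge Y\}$. By the residue theorem the
integral of $e^{(a+ib)\eta}k_s(\eta)$ over the boundary of the rectangle
$\Pi\cap\{\im\eta\le Y\}$ equals $1$. Consequently
$$m_s(a,b)=-\int_{b\Pi_Y}e^{(a+ib)\eta}k_s(\eta)\,d\eta,\qquad
|m_s(a,b)|\le C(\delta,s,Y)\,e^{\delta|a|-Yb}.$$
Since $|\nu_{ab}|\le\|\nu\|e^{S|a|}r^b$ and $Y$ is arbitrary, we obtain (c).

Finally, a point $p\in X(S,r)$ can be written as $\Phi_\zeta(1,c)$ with
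$|\re\zeta|\le S$ and $1\le\im\zeta<1+2\pi$. Then $|c|\le e^8r$, and
$\Phi_\eta p\in K(S+\delta,\{0,c\})$ for all $\eta\in\Pi$. This gives (d).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Sweeping}]
For a measure $\nu$ on a compact set $X$ we denote by $\nu^{(l)}$ a measure
obtained by dividing $X$ into finitely many Borel sets of diameter at most $1/l$
and concentrating the mass of each set at one of its points. Then
$\|\nu^{(l)}\|\le\|\nu\|$, and for every Lipschitz function $f$
\begin{equation}\label{Discrete}
\Big|\int f\,d\nu^{(l)}-\int f\,d\nu\Big|\le l^{-1}\|\nu\|\,\|f\|_{\rm Lip}.
\end{equation}
In particular the moments of $\nu^{(l)}$ converge to those of $\nu$.

Choose $\delta_j\in(0,1]$, $j\ge0$, so small that the numbers
$S_{j+1}=S_j+2\delta_j$ stay below $S$. Put $r_j=2^{-j}r$ and
$\varepsilon_j=2^{-j}\varepsilon/5$. We construct inductively measures
$\sigma_j=R_{\delta_j,s_j}\nu_j$, where $\nu_j$ has finite support in
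$X(S_j,r_j)$, so that the functionals $\lambda_j=\sigma_0+\dots+\sigma_j$
satisfy
\begin{equation}\label{Induction}
\|\lambda_j\|_{S_{j+1},r_{j+1}}<\varepsilon_j,\qquad j\ge0,
\end{equation}
and so that
\begin{equation}\label{Masses}
\Big|\int f\,d\sigma_0-\int f\,d\mu\Big|\le\varepsilon_0\|f\|_{\rm Lip},
\qquad \|\sigma_{j+1}\|\le2\varepsilon_j,\quad j\ge0 .
\end{equation}
Note that $\lambda_j\in\cL_{S_j+\delta_j}$ by Lemma~\ref{Carleman}(c).

To begin, fix $s_0$ with $\kappa_{s_0}\|\mu\|\le\varepsilon_0/2$, where
$\kappa_{s_0}$ corresponds to $\delta_0$. The sequence
$R_{\delta_0,s_0}\mu^{(l)}$ is bounded in $\cL_{S_0+\delta_0}$. Its moments tend
to $m_{s_0}(a,b)\mu_{ab}=0$. By Lemma~\ref{Convergence},
Lemma~\ref{Carleman}(a) and (\ref{Discrete}), the choice $\nu_0=\mu^{(l)}$ with
$l$ large gives (\ref{Induction}) for $j=0$ and the first inequality in
(\ref{Masses}).

Suppose that $\sigma_0,\dots,\sigma_j$ have been constructed. Let $\theta_N$ be
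the functional whose moments agree with those of $\lambda_j$ when
$|a|\le N$ and $b\le N$, and vanish otherwise. The sequence $\lambda_j-\theta_N$
is bounded in $\cL_{S_j+\delta_j}$ and its moments tend to zero. Since
$S_j+\delta_j<S_{j+1}$, Lemma~\ref{Convergence} and (\ref{Induction}) allow us to
fix $N$ so that $\theta=\theta_N$ satisfies
\begin{equation}\label{Truncation}
\|\theta\|_{S_{j+1},r_{j+1}}<\varepsilon_j,\qquad
\|\lambda_j-\theta\|_{S_{j+2},r_{j+2}}<\varepsilon_j/4 .
\end{equation}

From now on $m_s$ and $\kappa_s$ correspond to $\delta_{j+1}$. For large $s$ we
define a functional $\theta^s$ by $\theta^s_{ab}=\theta_{ab}/m_s(a,b)$ when
$|a|\le N$ and $b\le N$, and by $\theta^s_{ab}=0$ otherwise. Only finitely many
moments are involved, so $\|\theta^s-\theta\|_{S_{j+1},r_{j+1}}\to0$ as
$s\to\infty$. We fix $s=s_{j+1}$ such that
$$\|\theta^s\|_{S_{j+1},r_{j+1}}<\varepsilon_j,\qquad \kappa_s\le1 .$$
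By the Hahn--Banach and Riesz theorems there is a measure $\nu$ on
$X(S_{j+1},r_{j+1})$ with $\|\nu\|<\varepsilon_j$ that coincides with
$-\theta^s$ on $\cP$. By Lemma~\ref{Carleman}(b), the measure
$R_{\delta_{j+1},s}\nu$ coincides with $-\theta$ on all of $\cP$.

The sequence $\theta+R_{\delta_{j+1},s}\nu^{(l)}$ is therefore bounded in
$\cL_{S_{j+1}+\delta_{j+1}}$ and has moments tending to zero. By
Lemma~\ref{Convergence} we can take $\nu_{j+1}=\nu^{(l)}$ with $l$ so large that
$$\|\theta+\sigma_{j+1}\|_{S_{j+2},r_{j+2}}<\varepsilon_j/4 .$$
Together with (\ref{Truncation}) this gives (\ref{Induction}) for $j+1$. Also
$\|\sigma_{j+1}\|\le(1+\kappa_s)\|\nu\|\le2\varepsilon_j$. The induction is
complete.

By Lemma~\ref{Carleman}(d), $\sigma_j$ is a measure on $K(S,E_j)$ for a finite
admissible set $E_j\subset[-e^8r_j,e^8r_j]$. The set $E=\bigcup_jE_j$ is
admissible. By (\ref{Masses}) the series $\sigma=\sum_j\sigma_j$ converges in
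total variation to a measure on $K(S,E)$, and
$\|\sigma-\sigma_0\|\le4\varepsilon/5$. This yields the required estimate. For
$g\in\cP$ we obtain from (\ref{Induction})
$$\Big|\int g\,d\sigma\Big|=\lim_{j\to\infty}|\lambda_j(g)|
\le\lim_{j\to\infty}\varepsilon_j\|g\|_{X(S,r)}=0 .\qedhere$$
\end{proof}

We now fix $T>\pi/2$ and $T'\in(\pi/2,T)$, and choose the measures to which the
proposition will be applied. Let
$$\Lambda=\{\zeta\in\C:\ |\re\zeta|<T',\ \im\zeta>1\},\qquad
Q=\{\zeta\in\Lambda:\ \zeta-\pi\in\Lambda\}.$$
The set $Q$ is a half-strip containing the ray $\pi/2+i(1,\infty)$. For
$\zeta\in\Lambda$ the circle $\{|z|=e^{\re\zeta},\ w=\pm e^{i\zeta}\}$ lies in
$X(T',1/e)$. For a continuous function $f$ on $X(T',1/e)$ we consider its Laurent
coefficients on these circles,
\begin{equation}\label{Laurent}
f_a^{\pm}(\zeta)=\frac1{2\pi}\int_0^{2\pi}
f(e^{\zeta+i\phi},\pm e^{i\zeta})\,e^{-a(\zeta+i\phi)}\,d\phi,\qquad a\in\Z,
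\end{equation}
and the differences
$$D_a^{\pm}f(\zeta)=f_a^{\pm}(\zeta)-f_a^{\mp}(\zeta-\pi),\qquad \zeta\in Q .$$
If $g=\sum_a g_a(w)z^a\in\cP$, then $g_a^\pm(\zeta)=g_a(\pm e^{i\zeta})$, and so
$D_a^\pm g=0$. Thus for $y>1$ the functional $f\mapsto D_a^\pm f(\pi/2+iy)$ is a
measure on $X(\pi/2,e^{-y})$ that annihilates $\cP$.

For integers $p,l\ge1$ let $\zeta_{p,l}=\pi/2+i(9+p+1/l)$. For each $p$ there is
an integer $N_p$ such that every holomorphic function $h$ on $Q$ with $|h|\le1$
satisfies
\begin{equation}\label{Uniqueness}
\max_{1\le l\le N_p}|h(\zeta_{p,l})|\le\frac1{N_p}
\quad\Longrightarrow\quad
\max_{2\le y\le3}|h(\pi/2+iy)|\le\frac1p .
\end{equation}
Indeed, otherwise Montel's theorem would produce a nonzero holomorphic function
on $Q$ vanishing at all the points $\zeta_{p,l}$, $l\ge1$. This is impossible,
since these points accumulate in $Q$.

For each $p\ge1$ we apply Proposition~\ref{Sweeping}, with
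$$S_0=\pi/2,\qquad S=T',\qquad r=e^{-9-p},\qquad \varepsilon=1/N_p,$$
to the finitely many measures $f\mapsto D_a^\pm f(\zeta_{p,l})$, where
$|a|\le p$ and $l\le N_p$. We obtain finitely many admissible subsets of
$[-e^{-1-p},e^{-1-p}]$. Their union $E$ over all $p$ is an admissible subset of
$[-e^{-2},e^{-2}]$, and we set
\begin{equation}\label{K}
K=K(T',E)\subset M_T .
\end{equation}
The measures given by the proposition are carried by $K$ and annihilate $P(K)$.
Hence every Lipschitz function $f$ on $X(T',1/e)$ with $f|_K\in P(K)$ satisfies
\begin{equation}\label{Small}
|D_a^\pm f(\zeta_{p,l})|\le\|f\|_{\rm Lip}/N_p
\qquad\text{for } |a|\le p,\ \ 1\le l\le N_p .
\end{equation}

\section{Polynomial convexity of $K$.}\label{Convexity}

The convexity of the set (\ref{K}) does not depend on the particular choice of
$E$.

\begin{proposition}\label{Convex}
If $S>0$ and $E\subset[-1/2,1/2]$ is admissible, then $K=K(S,E)$ is polynomially
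convex in $\C^2$.
\end{proposition}

We use two classical facts. The first is Cartan's theorem that an analytic subset
of a Stein manifold is the common zero set of the global holomorphic functions
vanishing on it. The second is Rossi's local maximum principle \cite{Ro},
\cite{St}: if $U$ is a nonempty relatively open subset of $\widehat K$ disjoint
from $K$, then the maximum of the modulus of a polynomial on $\overline U$ is
attained on the boundary of $U$ in $\widehat K$.

\begin{proof}
Since $w$ is a polynomial, $|w|\le1/2$ on $\widehat K$. In particular
$z_1z_2\neq0$ there, and $\widehat K\subset G$. By the Oka--Weil theorem, applied
on $\widehat K$,
\begin{equation}\label{Hull}
|g(q)|\le\|g\|_K\qquad\text{for all } q\in\widehat K,\ g\in{\mathcal O}(G).
\end{equation}
Taking $g=z^{\pm1}$ we see that $|t|\le S$ on $\widehat K$. So the points of
$\widehat K$ with $w=0$ belong to $K$.

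For real $c\ne0$ let $L_c=\{\Phi_\zeta(1,c):\zeta\in\C\}$. On $L_c$ we have
$t=\re\zeta$ and $\log|w|=\log|c|-\im\zeta$. Hence $L_c$ is a closed complex
curve in the Stein manifold $G^*=G\cap\{w\ne0\}$. Any two of these curves are
equal or disjoint. For $\epsilon>0$ let $Z_\epsilon$ be the finite union of the
curves $L_c$ with $c\in E$ and $|c|\ge\epsilon$. It contains
$K\cap\{|w|\ge\epsilon\}$. We claim that
\begin{equation}\label{Leaves}
\widehat K\cap\{|w|>\epsilon\}\subset Z_\epsilon .
\end{equation}

Suppose that $q\in\widehat K\setminus Z_\epsilon$ and $|w(q)|>\epsilon$. Choose
$h\in{\mathcal O}(G^*)$ with $h=0$ on $Z_\epsilon$ and $h(q)=1$. Expand it as
$h=\sum_{b\in\Z}h_b(z)w^b$, and put
$$C=\sum_{b\in\Z}\epsilon^b\max_{|t|\le S}|h_b(z)|<\infty,\qquad
H_N=\sum_{b\ge-N}h_b(z)\,w^{b+N}\in{\mathcal O}(G).$$
For $|t|\le S$ we have
$$|H_N|\le C\epsilon^N\ \text{ if } |w|\le\epsilon,\qquad
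|H_N-w^Nh|\le C\epsilon^N\ \text{ if } |w|\ge\epsilon .$$
Thus $\|H_N\|_K\le C\epsilon^N$, while $|H_N(q)|\ge|w(q)|^N-C\epsilon^N$. For
large $N$ this contradicts (\ref{Hull}), and (\ref{Leaves}) is proved.

Now let $q\in\widehat K$ and $w(q)\ne0$. By (\ref{Leaves}), $q\in L_c$ for some
nonzero $c\in E$. Among all such $c$ we take one of largest modulus. Then
$$K\cap L_c=L_c\cap\{|t|\le S,\ |w|\le|c|\}.$$
The set $U=\widehat K\cap L_c\cap\{|w|>|c|\}$ is disjoint from $K$. It is
relatively open in $\widehat K$ by (\ref{Leaves}), because $Z_{|c|}$ is a finite
union of disjoint closed curves. Its boundary in $\widehat K$ lies in
$\{|w|=|c|\}$. The local maximum principle, applied to the polynomial $w$, shows
that $U$ is empty. Hence $|w(q)|\le|c|$, and $q\in K$.
\end{proof}

\section{Analyticity of approximable functions.}\label{Analyticity}

A real-analytic CR function on $M_T$ extends holomorphically to a neighborhood of
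$M_T$; see \cite{Bo}. By Proposition~\ref{Convex} and the Oka--Weil theorem it
belongs to $P(K)$. The converse is the content of the next proposition.

\begin{proposition}\label{Analytic}
Let $K$ be the set {\rm (\ref{K})}, and let $f\in C^1(M_T)$ be a CR function with
$f|_K\in P(K)$. Then $f$ is real-analytic on $M_T$.
\end{proposition}

We use the propagation theorem of N.~Hanges and F.~Treves \cite{HT} in the
following form. Let $V$ be a connected complex curve contained in a smooth real
hypersurface. If a CR function on the hypersurface extends holomorphically to a
full neighborhood of one point of $V$, then it does so at every point of $V$.

\begin{proof}
The function $f$ is Lipschitz on the compact set $X(T',1/e)$. We may assume that
$\|f\|_{\rm Lip}\le1$ there. Since
$$(e^{\zeta+i\phi},\pm e^{i\zeta})=\Phi_\zeta(e^{i\phi},\pm1)$$
and $f$ is holomorphic along the leaves, the functions (\ref{Laurent}) are
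holomorphic in $\Lambda$. They satisfy
\begin{equation}\label{Bound}
|f_a^\pm(\zeta)|\le e^{-a\re\zeta}.
\end{equation}
Fix $a$ and a sign. The function $h=\frac12e^{-T'|a|}D_a^\pm f$ is holomorphic in
$Q$ and bounded by $1$. By (\ref{Small}) it satisfies the hypothesis of
(\ref{Uniqueness}) for every $p\ge\max(1,|a|)$. So $h$ vanishes on a segment, and
therefore
\begin{equation}\label{Matching}
f_a^\pm(\zeta)=f_a^\mp(\zeta-\pi)\qquad\text{for all }\zeta\in Q .
\end{equation}

Every $w$ with $0<|w|<1/e$ can be written as $\pm e^{i\zeta}$ with
$\zeta\in\Lambda$. Any two such representations are connected by finitely many
shifts of $\zeta$ by $\pi$ inside $\Lambda$, each accompanied by a change of sign.
By (\ref{Matching}) the formula
$$F_a(\pm e^{i\zeta})=f_a^\pm(\zeta)$$
defines a single-valued holomorphic function in the punctured disc
$\{0<|w|<1/e\}$. By (\ref{Bound}) it is bounded, so it extends holomorphically to
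$w=0$. Again by (\ref{Bound}), and by continuity at $w=0$, we have
$|z^aF_a(w)|\le1$ at all points of $X(\pi/2,1/e)$ with $|w|<1/e$.

Lemma~\ref{Coefficients} with $S=\pi/2$ and $S'=1$ gives $\rho>0$, independent of
$a$, such that $|F_a(w)|\le e^{-|a|}$ for $|w|\le\rho$. Hence the series
$$F(z,w)=\sum_{a\in\Z}F_a(w)z^a$$
defines a holomorphic function in $W=\{|t|<1,\ |w|<\rho\}$. The set
$\Sigma\cap W\cap\{w\neq0\}$ is a union of circles $\{t=\mathrm{const},\
w=\mathrm{const}\}$, and on each of them $F$ and $f$ have the same Laurent
coefficients. By continuity $F=f$ on $\Sigma\cap W$.

The leaves of $M_T$ are the annulus $\{|t|<T,\ w=0\}$ and the connected curves
$$\{\Phi_\zeta(1,c):\ |\re\zeta|<T,\ \im\zeta>\log|c|\},\qquad c\ne0 .$$
Each of them meets $W$. By the propagation theorem $f$ extends holomorphically to
a neighborhood of every point of $M_T$.
\end{proof}

To finish the proof of Theorem~\ref{Main}(i) we exhibit a smooth CR function that
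is not real-analytic. Let $T_*\ge T$ and $0<\beta(T_*+\pi)<\pi/2$. On the set
$\{\varrho\ge0,\ |t|\le T_*\}$ define
\begin{equation}\label{Flat}
f_0=\exp(-w^{-\beta}),\qquad t\le\arg w\le t+\pi,
\end{equation}
with $f_0=0$ where $w=0$. There $\re w^{-\beta}\ge c|w|^{-\beta}$ with $c>0$.
Hence $f_0$ is of class $C^\infty$ up to $\Sigma$, is holomorphic where
$\varrho>0$, and vanishes to infinite order where $w=0$. It has no other zeros.
Its restriction to $M_T$ is thus a $C^\infty$ CR function that is not
real-analytic. By Proposition~\ref{Analytic},
\begin{equation}\label{NotP}
f_0|_K\notin P(K).
\end{equation}

\section{Small rotation and other CR types.}\label{Other}

The remaining part of Theorem~\ref{Main} follows from the classical additive
decomposition of CR functions on a hypersurface \cite{AH} and a translation.

\begin{proof}[Proof of Theorem~\ref{Main}{\rm (ii)}]
Let $T\le\pi/2$, let $K\subset M_T$ be a polynomially convex compact set, and let
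$f$ be a $C^\infty$ CR function near $K$ in $M_T$. There is a smooth extension
$\tilde f$ of $f$ to a neighborhood $V\subset G$ of $K$ such that
$\bar\partial\tilde f$ vanishes to infinite order on $\Sigma\cap V$; see
\cite{Bo}. Since $K$ is polynomially convex, we may take $V$ pseudoconvex.

The form equal to $\bar\partial\tilde f$ where $\varrho>0$ and to zero elsewhere
is smooth and $\bar\partial$-closed in $V$. It is therefore equal to
$\bar\partial u$ for some $u\in C^\infty(V)$. The function $\tilde f-u$ is
holomorphic where $\varrho>0$, and $u$ is holomorphic where $\varrho<0$. On $K$
we have $\varrho(z,w\pm i\epsilon)=\pm\epsilon\cos t$ and $\cos t>0$. So for small
$\epsilon>0$ the functions
$$(\tilde f-u)(z,w+i\epsilon)+u(z,w-i\epsilon)$$
are holomorphic near $K$, and they converge to $f$ uniformly on $K$ as
$\epsilon\to0$. By the Oka--Weil theorem $f|_K\in P(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Types}]
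The cases $d=0$ and $k=0$ are the theorems quoted in the introduction. For the
rest of the proof fix $T>\pi/2$, and let $K$ be the set (\ref{K}).

For $k,d\ge1$ the product $M_T\times\C^{k-1}\times\R^{d-1}$ is a real-analytic
generic submanifold of $\C^{k+d}$ of CR dimension $k$ and codimension $d$. The
set $K\times\{0\}$ is polynomially convex. The function (\ref{Flat}), extended
independently of the new variables, is a smooth CR function, and by (\ref{NotP})
it does not belong to $P(K\times\{0\})$.

The same set and function serve for the hypersurface
$$\{(z,w,v)\in G\times\C:\ \varrho(z,w)=|v|^2,\ |t|<T\}\subset\C^3 .$$
Locally put $\zeta=\log z=t+i\phi$. In the holomorphic coordinates $\zeta$,
$w'=we^{-i\zeta}$ and $v'=ve^{-i\zeta/2}$ this hypersurface has the equation
$\im w'=|v'|^2$. So it is pseudoconvex and its Levi form is nowhere zero.

It remains to construct the domain in $\C^2$. Let $\chi$ be the smooth function
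on $\R$ that vanishes for $x\le0$ and has derivative $e^{x-1/x}$ for $x>0$. Then
$\chi''\ge\chi'\ge0$. Put
$$\psi=t^2+|w|^2-T^2-1,\qquad \Omega=\{(z,w)\in G:\ \chi(\psi)-\varrho<0\}.$$
The function $\chi(\psi)-\varrho$ depends only on $(t,we^{-it})\in\R\times\C$. In
these variables it is convex, takes negative values and tends to $+\infty$ at
infinity. Hence $\Omega$ is a smoothly bounded domain, relatively compact in $G$.
Moreover $M_T\subset b\Omega$ and $\overline\Omega\subset\{\varrho\ge0\}$.

The local function $e^\phi\varrho=\im w'$ is pluriharmonic. The Levi form of
$\psi$ is $\frac12|d\zeta|^2+|dw|^2$, and $|\partial\phi|^2=\frac14|d\zeta|^2$.
The Levi form of $e^\phi\chi(\psi)$, divided by $e^\phi$, is therefore
\begin{multline*}
\chi''|\partial\psi|^2+2\chi'\re\big(\partial\psi\,\overline{\partial\phi}\big)
+\chi|\partial\phi|^2+\chi'\big(\tfrac12|d\zeta|^2+|dw|^2\big)\\
\ge\chi'\big(|\partial\psi+\partial\phi|^2+\tfrac14|d\zeta|^2+|dw|^2\big)\ge0 .
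\end{multline*}
Thus $e^\phi(\chi(\psi)-\varrho)$ is a local plurisubharmonic defining function,
and $\Omega$ is pseudoconvex. If $T_*$ is so large that $|t|<T_*$ on
$\overline\Omega$, then the function (\ref{Flat}) is holomorphic in $\Omega$ and
smooth on $\overline\Omega$. By (\ref{NotP}) it is not a uniform limit of
polynomials on the polynomially convex set $K\subset b\Omega$.
\end{proof}

\begin{thebibliography}{NW}
\bibitem[Ai]{Ai} L. Aizenberg, Carleman's Formulas in Complex Analysis, Kluwer,
Dordrecht, 1993.
\bibitem[AH]{AH} A. Andreotti, C. D. Hill, E. E. Levi convexity and the Hans Lewy
problem, I, Ann. Scuola Norm. Sup. Pisa 26 (1972), 325--363.
\bibitem[BT]{BT} M. S. Baouendi, F. Treves, A property of the functions and
distributions annihilated by a locally integrable system of complex vector
fields, Ann. of Math. 113 (1981), 387--421.
\bibitem[BF]{BF} E. Bedford, J. E. Forn\ae ss, Domains with pseudoconvex
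neighborhood systems, Invent. Math. 47 (1978), 1--27.
\bibitem[Bo]{Bo} A. Boggess, CR Manifolds and the Tangential Cauchy--Riemann
Complex, CRC Press, Boca Raton, 1991.
\bibitem[BD]{BD} A. Boggess, R. Dwilewicz, CR approximation on a nonrigid
hypersurface graph in $\C^n$, Pacific J. Math. 216 (2004), 201--216.
\bibitem[Ch]{Ch} E. M. Chirka, Approximation by holomorphic functions on smooth
manifolds in $\C^n$, Mat. Sb. 78 (1969), 101--123.
\bibitem[DF]{DF} K. Diederich, J. E. Forn\ae ss, Pseudoconvex domains: an example
with nontrivial Nebenh\"ulle, Math. Ann. 225 (1977), 275--292.
\bibitem[DG]{DG} R. Dwilewicz, P. M. Gauthier, Global holomorphic approximations
of CR functions on CR manifolds, Complex Variables 4 (1985), 377--391.
\bibitem[FL]{FL} F. Forstneri\v c, C. Laurent-Thi\'ebaut, Stein compacts in
Levi-flat hypersurfaces, Trans. Amer. Math. Soc. 360 (2008), 307--329;
arXiv:math/0410386.
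\bibitem[Fr]{Fr} M. Freeman, Tangential Cauchy--Riemann equations and uniform
approximation, Pacific J. Math. 33 (1970), 101--108.
\bibitem[HT]{HT} N. Hanges, F. Treves, Propagation of holomorphic extendability
of CR functions, Math. Ann. 263 (1983), 157--177.
\bibitem[HW]{HW} L. H\"ormander, J. Wermer, Uniform approximation on compact sets
in $\C^n$, Math. Scand. 23 (1968), 5--21.
\bibitem[Ka]{Ka} E. Kallin, A nonlocal function algebra, Proc. Nat. Acad. Sci.
U.S.A. 49 (1963), 821--824.
\bibitem[NW]{NW} R. Nirenberg, R. O. Wells, Jr., Approximation theorems on
differentiable submanifolds of a complex manifold, Trans. Amer. Math. Soc. 142
(1969), 15--35.
\bibitem[Nu]{Nu} J. Nunemacher, Approximation theory on CR submanifolds, Math.
Ann. 224 (1976), 129--141.
\bibitem[Ro]{Ro} H. Rossi, The local maximum modulus principle, Ann. of Math. 72
(1960), 1--11.
\bibitem[St]{St} E. L. Stout, Polynomial Convexity, Progress in Mathematics 261,
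Birkh\"auser, Boston, 2007.
\end{thebibliography}

\end{document}
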